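\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[all]{xy}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\G}{\mathcal G}
\newcommand{\Gh}{\mathcal G^\wedge}
\newcommand{\Gp}{\mathcal G^\wedge_p}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\N}{\mathbb N}
\newcommand{\F}{\mathbb F_p}
\newcommand{\HH}{\mathbb H}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Sym}{Sym}

\title[Completed representation rings of nilpotent groups]
{Completed representation rings of nilpotent groups,
one simplicial degree at a time}
\author{Claude}
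\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lawson proved that the deformation representation ring of a finitely
generated nilpotent group has the same derived completion at $\F$ as the
representation ring of its pro-$p$ completion. We give a short proof. The
singular chains on the space of irreducible representations form a simplicial
commutative ring. In each degree, this ring is the tensor product of the
pro-$p$ representation ring with a ring having no higher mod $p$ homology. The
theorem therefore holds in each simplicial degree separately, by the K\"unneth
formula. The representation theory we need is derived from Schur's lemma.
\end{abstract}

\maketitle

\section{Introduction}

The tower underlying the Adams spectral sequence can be formed for any map
$A\to E$ of commutative ring spectra. As a pro-object it is the $E$--nilpotent
completion of Bousfield \cite{Bou}, or derived completion, $A^\wedge_E$. It can
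also be obtained from the partial totalizations of the cobar complex
\[
[s]\longmapsto E\wedge_A\cdots\wedge_A E\qquad(s+1\text{ factors}),
\]
as in Carlsson \cite{Car}. For a Noetherian ring and one of its quotients, this
recovers adic completion. The representation ring $R(K)$ of a profinite group
$K$ is seldom Noetherian, and its completion can have higher homotopy. For
example, $R(\Z_p)$ is the group ring of the $p$--power roots of unity, and its
completion at $\F$ has the $p$--adic homology of a circle as its homotopy.

Lawson \cite{Law} showed that this circle is the space of irreducible
representations of $\Z$, and that the same explanation works for nilpotent
groups. Fix a prime $p$ and a finitely generated nilpotent discrete group $\G$,
with profinite completion $\Gh$ and pro-$p$ completion $\Gp$. Let $\Rep(\G)$ be
the space of isomorphism classes of finite-dimensional unitary representations,
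and $\Irr(\G)$ the subspace of irreducible ones. The topological semiring
$\Rep(\G)$ determines a commutative ring spectrum $R[\G]$, the deformation
representation ring. Restriction and dimension give maps
\begin{equation}\label{eq:main}
\HH R(\Gp)\longrightarrow R[\G]\longrightarrow \HH\Z\longrightarrow\HH\F,
\end{equation}
where $\HH$ denotes the Eilenberg--MacLane spectrum. Lawson identified $R[\G]$
with $\HH\Z\wedge\Sigma^\infty_+\Irr(\G)$. We use a strict form of this
identification.

\begin{prop}\label{prop:model}
The singular chains $D=\Z[\Sing\Irr(\G)]$ form a simplicial commutative
$R(\Gp)$--algebra, augmented over $\Z$. There is an equivalence
$\HH D\simeq R[\G]$ of commutative $\mathbb S$--algebras, compatible with the
maps in \eqref{eq:main}.
\end{prop}

The purpose of this paper is to reprove the main theorem of \cite{Law}.

\begin{thm}[Lawson {\cite[Theorem~2]{Law}}]\label{thm:main}
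The map $\HH R(\Gp)\to R[\G]\simeq\HH\Z\wedge\Sigma^\infty_+\Irr(\G)$ induces
an equivalence of derived completions
\[
\bigl(\HH R(\Gp)\bigr)^\wedge_{\HH\F}\longrightarrow
\bigl(\HH\Z\wedge\Sigma^\infty_+\Irr(\G)\bigr)^\wedge_{\HH\F},
\]
each ring being completed as a module over itself.
\end{thm}

We will see that the two towers are equivalent at every level, so that both the
pro-objects and their homotopy limits agree. The reason is the following
statement about ordinary rings.

\begin{thm}\label{thm:split}
For each $n\ge0$ there is an isomorphism of augmented $R(\Gp)$--algebras
\[
D_n\cong R(\Gp)\otimes R(K)\otimes\Z[W_n],
\]
where $K$ is a profinite group whose finite quotients have order prime to $p$,
and $W_n$ is a rational vector space.
\end{thm}

The last two factors have no higher mod $p$ homology, so derived completion
ignores them. The isomorphisms need not respect the face maps. This does no
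harm, because they are used only to check that a given simplicial map is an
equivalence in each degree.

The proof in \cite{Law} starts from the classification of irreducible
representations by Lubotzky--Magid \cite{LM}. It treats $\G=\Z$ by a colimit of
cofiber sequences, extends this to abelian groups by a product formula, and
reaches nilpotent groups by an orbit-by-orbit base change from the
abelianization. Here these three steps are replaced by the choice of a
complement to a subspace of a rational vector space. We do not use Bousfield
localization, and we prove directly the part of \cite{LM} that we need.

Several ingredients are not new. Our formula for $D$ is modelled on Lawson's
description of $\Irr(\G)$ as a space induced from $\Irr(\Gh)$. The
identification of $\Rep(\G)$ with a free abelian monoid and the removal of the
prime-to-$p$ part of $\Gh$ are also his \cite[Sections~3 and~5.4]{Law}. The
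idea of discarding a rational vector space in order to compare a discrete object
with a continuous one is familiar from Milnor's treatment of solvable Lie groups
made discrete \cite{Mil}.

The argument is arranged as follows. Section~\ref{sec:comp} shows that an
equivalence of completions can be tested on Tor groups, one simplicial degree at
a time. Section~\ref{sec:reps} lists the singular simplices of $\Irr(\G)$.
Proposition~\ref{prop:model} is proved in Section~\ref{sec:ring}, and
Theorems~\ref{thm:main} and~\ref{thm:split} in Section~\ref{sec:proof}.

\section{Completions of ring spectra}\label{sec:comp}

We work with the commutative $\mathbb S$--algebras of
Elmendorf--Kriz--Mandell--May \cite{EKMM}, and write $E=\HH\F$. Smash products
are derived, and unlabelled tensor products of rings are over $\Z$. If $I$ is
the fiber of $A\to E$ and $I^{(s)}$ is its $s$--fold smash power over $A$, then
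$A^\wedge_E$ is represented by the Adams tower $\{A/I^{(s)}\}$. The following
formal lemma covers both this model and the cobar model; compare
\cite[Section~3]{Car}.

\begin{lem}\label{lem:crit}
Let $A\to A'\to E$ be maps of commutative $\mathbb S$--algebras such that
$E\wedge_AE\to E\wedge_{A'}E$ is an equivalence. Then the induced maps of cobar
complexes and of Adams towers are levelwise equivalences.
\end{lem}

\begin{proof}
The $s$th term of the cobar complex is, naturally in $A$, the $s$--fold smash
power of $E\wedge_AE$ over $E$. This proves the first claim. The fiber of
$A/I^{(s+1)}\to A/I^{(s)}$ is $E\wedge_AI^{(s)}$, which is the $s$--fold smash
power over $E$ of the fiber $E\wedge_AI$ of $E\to E\wedge_AE$. The second claim
follows by induction on $s$.
\end{proof}

\begin{defn}
An \emph{augmented ring} is a commutative ring $C$, free as an abelian group,
with a ring map $C\to\Z$. Its \emph{mod $p$ homology} is
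$h_*(C)=\Tor^C_*(\F,\Z)$.
\end{defn}

These groups are the homology of the bar construction
$[q]\mapsto\F\otimes C^{\otimes q}$. Hence $h_0(C)=\F$, the functor $h_*$
commutes with filtered colimits, and there is a K\"unneth isomorphism
\begin{equation}\label{eq:kunneth}
h_*(C\otimes C')\cong h_*(C)\otimes_{\F}h_*(C').
\end{equation}

\begin{lem}\label{lem:degreewise}
Let $A\to D$ be a map of simplicial augmented rings, with $A$ constant. If
$h_*(A)\to h_*(D_n)$ is an isomorphism for every $n$, then
$E\wedge_{\HH A}E\to E\wedge_{\HH D}E$ is an equivalence.
\end{lem}

\begin{proof}
For an augmented ring $C$ we have
$\pi_*(E\wedge_{\HH C}\HH\Z)\cong h_*(C)$ naturally, since the K\"unneth
spectral sequence \cite[Theorem~IV.4.1]{EKMM} is concentrated on one line. So
$E\wedge_{\HH A}\HH\Z\to E\wedge_{\HH D_n}\HH\Z$ is an equivalence for each
$n$. The spectrum $\HH D$ is the geometric realization of $[n]\mapsto\HH D_n$.
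Realization commutes with smash products and with the bar construction, and
therefore
\[
E\wedge_{\HH A}\HH\Z\ \xrightarrow{\ \simeq\ }\
\bigl|[n]\mapsto E\wedge_{\HH D_n}\HH\Z\bigr|\ \simeq\ E\wedge_{\HH D}\HH\Z.
\]
This is a map of $\HH\Z$--modules. Now apply $(-)\wedge_{\HH\Z}E$.
\end{proof}

\section{Families of representations of nilpotent groups}\label{sec:reps}

The topology on
\[
\Rep(\G)=\coprod_{d\ge0}\Hom(\G,\mathrm U(d))/\mathrm U(d)
\]
is induced by pointwise convergence. Each summand is the quotient of a compact
Hausdorff space by a compact group, and so is compact Hausdorff. We identify the
set $\Irr(\Gh)$ with the set of irreducible representations of $\G$ having
finite image. Put
\[
L=\Hom(\G,\Z)\ \subset\ \Lambda=\Hom(\G,\Q)\ \subset\ V=\Hom(\G,\mathbb R).
\]
Since $\G_{\rm ab}$ is finitely generated, $L$ is a lattice in $V$ with rational
span $\Lambda$. For $v\in V$, let $e(v)$ be the character
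$g\mapsto\exp(2\pi i\,v(g))$. It is trivial exactly when $v\in L$, and has
finite order exactly when $v\in\Lambda$. We abbreviate $e(v)\otimes\sigma$ to
$e(v)\sigma$.

The next lemma is a form of Lubotzky--Magid \cite[Theorem~6.6]{LM}. The exponent
argument in its proof is classical; see Suprunenko \cite{Sup} and Robinson
\cite[Section~5.2]{Rob}.

\begin{lem}\label{lem:finite}
For each $d\ge1$ there is a finite quotient $Q$ of $\G$ such that every
irreducible representation of dimension $d$ has the form $e(v)\sigma$, with
$v\in V$ and $\sigma\in\Irr(Q)$.
\end{lem}

\begin{proof}
Let $t$ be the order of the torsion subgroup of $\G_{\rm ab}$, let $m=dt$, and
let $c\ge1$ bound the nilpotency class of $\G$. Let $Q$ be the quotient of $\G$
by the subgroup generated by all $m^c$th powers. It is finite, because its lower
central factors are finitely generated abelian torsion groups.

Given an irreducible $\rho$ of dimension $d$, write $\det\rho=e(dv)\chi$ with
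$\chi^t=1$, and set $\sigma=e(-v)\rho$, so that $\det\sigma=\chi$. Let
$1=Z_0\le Z_1\le\dots\le Z_c=\sigma(\G)$ be the upper central series. We claim
that each $Z_i/Z_{i-1}$ is killed by $m$. By Schur's lemma, any $z\in Z_1$ is a
scalar, so $z^m=(\det z)^t=1$. Assume the claim for $i$, and take $x\in Z_{i+1}$
and $y\in\sigma(\G)$. The commutator $[x,y]$ lies in $Z_i$ and is central modulo
$Z_{i-1}$, so
\[
[x^m,y]\equiv[x,y]^m\equiv1\pmod{Z_{i-1}}.
\]
Thus $x^m\in Z_i$, which proves the claim. It follows that $\sigma$ kills all
$m^c$th powers, and so factors through $Q$.
\end{proof}

Let $V_n=\Sing_nV$ be the vector space of continuous maps $\Delta^n\to V$. It
contains $\Lambda$ as a rational subspace of constant maps. The group $\Lambda$
acts on $V_n$ by translation, and on $\Irr(\Gh)$ by
$\sigma\mapsto e(\lambda)\sigma$.

\begin{prop}\label{prop:simplices}
The space $\Irr(\G)$ is a disjoint union of tori, finitely many for each
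dimension of representation. The map $(\sigma,f)\mapsto e(f)\sigma$ is a
bijection
\[
\Irr(\Gh)\times_\Lambda V_n\longrightarrow\Sing_n\Irr(\G).
\]
\end{prop}

\begin{proof}
Let $\sigma\in\Irr(\Gh)$ have dimension $d$. Taking determinants shows that its
stabilizer $L_\sigma\subset V$ lies between $L$ and $\frac1dL$. So $V/L_\sigma$
is a compact torus, and it maps homeomorphically onto the orbit of $\sigma$,
which is therefore closed. By Lemma~\ref{lem:finite}, finitely many such orbits
cover the irreducible representations of dimension $d$, so the orbits are also
open. This proves the first statement.

A singular simplex lies in a single orbit and lifts along the covering
$V\to V/L_\sigma$, which gives surjectivity. Suppose that
$e(f)\sigma=e(f')\sigma'$. Since $\det\sigma$ and $\det\sigma'$ have finite
order, $f-f'$ takes values in $\Lambda$. As $\Lambda$ is countable and
$\Delta^n$ is connected, $f-f'$ is a constant $\lambda$. Then
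$(\sigma,f)=(\sigma,\lambda+f')$ and $(\sigma',f')=(e(\lambda)\sigma,f')$ define
the same element of the source.
\end{proof}

\section{A simplicial deformation representation ring}\label{sec:ring}

We first recall the definition of $R[\G]$ from \cite[Section~4]{Law}. An abelian
topological monoid $M$ gives a $\Gamma$--space $Z\mapsto\Map_*(Z,M)$ in the
sense of Segal \cite{Seg}, and hence a symmetric spectrum $\HH M$ whose $k$th
space is the iterated classifying space $B^kM$. If $M$ is a commutative
semiring, then $\HH M$ is naturally a commutative ring spectrum, which we regard
as an $\mathbb S$--algebra. For a simplicial $M$, we write $\HH M$ for $\HH|M|$.
By definition, $R[\G]=\HH\Rep(\G)$.

\begin{defn}
Let $D$ be the simplicial commutative ring with
\[
D_n=R(\Gh)\otimes_{\Z[\Lambda]}\Z[V_n],
\]
where $\Z[\Lambda]\to R(\Gh)$ sends $\lambda$ to $e(\lambda)$. It is an algebra
over $R(\Gp)\subset R(\Gh)$, and is augmented by
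$\sigma\otimes f\mapsto\dim\sigma$.
\end{defn}

\begin{proof}[Proof of Proposition~\ref{prop:model}]
Write $X=\Irr(\G)$. The ring $D_n$ has basis $\Irr(\Gh)\times_\Lambda V_n$, so
Proposition~\ref{prop:simplices} gives $D=\Z[\Sing X]$. In particular,
$\HH D\simeq\HH\Z\wedge\Sigma^\infty_+X$, and the map $R(\Gp)\to D$ is the one
induced by $\Irr(\Gp)\to X$. The product of two basis elements is
\[
e(f)\sigma\cdot e(f')\sigma'=\sum_j e(f+f')\tau_j,
\qquad\text{where }\sigma\otimes\sigma'\cong\bigoplus_j\tau_j
\text{ with }\tau_j\text{ irreducible}.
\]
This formula shows that $D^+=\N[\Sing X]$ is a subsemiring of $D$, and that
direct sum defines a map of semirings $D^+\to\Sing\Rep(\G)$. We obtain a
commutative diagram of topological semirings over $\Z$, with discrete top row:
\[
\xymatrix{
R(\Gp)\ar[d] & \Rep(\Gp)\ar[l]\ar@{=}[r]\ar[d] & \Rep(\Gp)\ar[d]\\
|D| & |D^+|\ar[l]\ar[r] & \Rep(\G).
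}
\]
It remains to check that $\HH$ takes the horizontal maps to equivalences.

In each simplicial degree, the leftward maps are direct sums of copies of
$\N\to\Z$. The map $B\N\to B\Z$ is a weak equivalence, and nerves commute with
finite products and filtered colimits. So these maps induce weak equivalences on
$B$, and hence on $B^k$ for all $k\ge1$.

Put $\Sym Y=\coprod_{r\ge0}Y^r/\Sigma_r$. The lower right map is the composite
\[
|D^+|=\Sym|\Sing X|\longrightarrow\Sym X\longrightarrow\Rep(\G).
\]
Since $X$ is a disjoint union of tori, $|\Sing X|\to X$ is a homotopy
equivalence. Applying $\Sym$ to an inverse and to the homotopies shows that the
first arrow is a homotopy equivalence through monoid homomorphisms. The second
arrow is a continuous bijection, by unique decomposition into irreducibles. For
each dimension of representation its source is compact and its target is
Hausdorff, so it is a homeomorphism. The composite therefore induces a homotopy
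equivalence on every $B^k$.
\end{proof}

\section{$R[\G]$ and derived completion}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:split}]
Choose a rational complement $W_n$ to $\Lambda$ in $V_n$. Then
$\Z[V_n]=\Z[\Lambda]\otimes\Z[W_n]$, and so
\[
D_n\cong R(\Gh)\otimes\Z[W_n].
\]
A finite nilpotent group is the product of its Sylow subgroups, so
$\Gh=\Gp\times K$ with $K$ of order prime to $p$. The irreducible
representations of this product are the external tensor products of irreducible
representations of the factors, so $R(\Gh)\cong R(\Gp)\otimes R(K)$. Both
isomorphisms respect the augmentations and the maps from $R(\Gp)$.
\end{proof}

\begin{lem}\label{lem:vanish}
Let $W$ be a rational vector space, and $K$ a profinite group whose finite
quotients have order prime to $p$. Then $h_i(\Z[W])=h_i(R(K))=0$ for $i>0$.
\end{lem}

\begin{proof}
By filtered colimits and \eqref{eq:kunneth}, we may assume that $W=\Q$ and that
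$K$ is finite. The group $h_i(\Z[\Q])$ is the group homology $H_i(\Q;\F)$. It
vanishes for $i>1$ because $\Q$ is an increasing union of infinite cyclic
groups, and for $i=1$ it is $\Q\otimes\F=0$.

The regular representation $r$ of $K$ satisfies $xr=(\dim x)\,r$ for all
$x\in R(K)$. Hence multiplication by $|K|$ on the $R(K)$--module $\Z$ factors
through a free module, as
\[
\Z\xrightarrow{\ 1\mapsto r\ }R(K)\xrightarrow{\ \dim\ }\Z.
\]
So $|K|$ annihilates the $\F$--vector space $\Tor_i^{R(K)}(\F,\Z)$ for $i>0$,
and this space is zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:split}, Lemma~\ref{lem:vanish} and \eqref{eq:kunneth}, the
map
\[
h_*(R(\Gp))\longrightarrow h_*(D_n)
\]
is an isomorphism for every $n$. By Lemmas~\ref{lem:degreewise}
and~\ref{lem:crit}, the map $\HH R(\Gp)\to\HH D$ induces levelwise equivalences
of cobar complexes and of Adams towers. Proposition~\ref{prop:model} identifies
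this map with $\HH R(\Gp)\to R[\G]$.
\end{proof}

\begin{rmk}
The ring $D_0$ is the Grothendieck ring of finite-dimensional unitary
representations of $\G$, with the topology forgotten. Applying
Lemma~\ref{lem:degreewise} to the constant simplicial ring $D_0$ shows that it
too has the same derived completion as $R(\Gp)$ and $R[\G]$.
\end{rmk}

\begin{rmk}
In \cite{Law}, the main theorem is deduced from an intermediate statement
\cite[Theorem~4]{Law}, that $E\to R[\G]\wedge_{\HH R(\Gp)}E$ is an equivalence.
That statement needs a correction: for $\G=\Z/\ell$, with $\ell$ a prime
different from $p$, the target has $\pi_0\cong\F[\Z/\ell]$. The argument of
\cite[Section~5.4]{Law} applies to the restriction $R(\Gh)\to R(\Gp)$ rather
than to the inclusion in the other direction, and this suffices for the main
theorem. The issue does not arise above, where we compare only the spectra
$E\wedge_AE$.
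\end{rmk}

\end{document}
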